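\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\sn}[1][n]{\mathfrak S_{#1}}
\newcommand{\Xb}{\overline X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\to}{\longrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Surface framed braids and cablings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellingeri and Gervais used cabling to split the maps which forget strands in the framed pure braid groups of a closed oriented surface of genus at least two. We prove that, when at least two strands are kept, every section is a cabling. This holds even for sections which are defined only on a subgroup of finite index and which permute the new strands. The main step is to show that the unframed Fadell--Neuwirth sequence splits over no subgroup of finite index. As a consequence we solve the splitting problem for the mixed braid groups of these surfaces, with and without framings.
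\end{abstract}

\section{Introduction}

Let $\Sigma=\Sigma_g$ be a closed oriented surface of genus $g$. Except in the last Section, we assume that $g\ge2$. Write $C_n(\Sigma)$ for the space of ordered $n$-tuples of distinct points of $\Sigma$, and $F_n(\Sigma)$ for the space of such $n$-tuples in which each point carries a unit tangent vector. The fundamental groups of $C_n(\Sigma)$ and $C_n(\Sigma)/\sn$ are the surface braid groups $P_n$ and $B_n$. Those of $F_n(\Sigma)$ and $F_n(\Sigma)/\sn$ are the \emph{framed} braid groups $FP_n$ and $FB_n$ of Bellingeri and Gervais~\cite{BG}.

Let $n,m\ge1$, and let $\Sigma_{g,n}$ be the complement of $n$ open discs in $\Sigma$. Forgetting the last $m$ strands gives two exact sequences \cite{FN,BG}:
\begin{align*}
(SPB)&\qquad 1\to P_m(\Sigma_{g,n})\to P_{n+m}\to P_n\to1,\\
(FSPB)&\qquad 1\to FP_m(\Sigma_{g,n})\to FP_{n+m}\to FP_n\to1.
\end{align*}
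One may also allow the old strands and the new strands to be permuted separately. The preimages $B_{n,m}$ and $FB_{n,m}$ of $\sn\times\sn[m]$ in $B_{n+m}$ and $FB_{n+m}$ are called \emph{mixed} braid groups, and the same fibrations give
\begin{align*}
(SMB)&\qquad 1\to B_m(\Sigma_{g,n})\to B_{n,m}\to B_n\to1,\\
(FSMB)&\qquad 1\to FB_m(\Sigma_{g,n})\to FB_{n,m}\stackrel{\alpha}{\to}FB_n\to1.
\end{align*}
If $G$ is a subgroup of the quotient in one of these sequences, a \emph{section over $G$} is a homomorphism from $G$ to the middle group which lifts the inclusion of $G$. The sequence \emph{splits virtually} if it has a section over some subgroup of finite index.

Gon\c{c}alves and Guaschi proved that $(SPB)$ splits only for $n=1$ \cite{GG}; another proof is due to Chen~\cite{C1}. In contrast, Bellingeri and Gervais showed that $(FSPB)$ always splits \cite[Theorem~4]{BG}: the framing allows one to replace a strand by a cable of parallel strands. The splitting problem for $(SMB)$ has been studied on the sphere by Chen and Salter~\cite{CS1}, among others, and it was solved on the torus by Gon\c{c}alves, Guaschi and Pereiro~\cite{GGP}. For $g\ge2$, the best result known to us is that of Makri~\cite{Ma}: the sequence splits if $n=1$, and if it splits for some $n\ge2$, then $n+2g-2$ divides $m$. This leaves infinitely many values of $m$ undecided for each $n\ge2$. Classifications of sections have been obtained on the plane and on the sphere~\cite{C1,CS1}.

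\smallskip
In this paper we determine all the sections of the framed sequences. We prove that \emph{for $n\ge2$, every section of $(FSMB)$ over a finite index subgroup of $FB_n$ is a cabling} (Section~\ref{sec:framed}, Theorem~\ref{th:main}). This applies in particular to the sections of $(FSPB)$, for which we obtain an explicit parametrisation. It follows that \emph{$(FSMB)$ splits if and only if $n$ divides $m$}, and we give the corresponding criterion over every subgroup of finite index (Corollary~\ref{cor:FSMB}). The proof rests on a result about classical braids: \emph{for $n\ge2$, the sequence $(SPB)$ does not split virtually} (Section~\ref{sec:SPB}, Theorem~\ref{th:SPB}). Hence \emph{$(SMB)$ splits if and only if $n=1$} (Corollary~\ref{cor:SMB}), so none of the cases left open in~\cite{Ma} for $g\ge 2$ occurs. Cablings are defined in Section~\ref{sec:def}, and the case of a single new strand is prepared in Section~\ref{sec:one}. The last Section shows that the hypotheses $n\ge2$ and $g\ge2$ cannot be dropped.

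Several of our tools come from earlier work on sections. The pull-back of the diagonal class is used as an obstruction in~\cite{C1}, and canonical reduction systems are used to analyse sections in~\cite{C1,CS1,CS2}. The fact that a non-zero Euler class forces certain twists to die in a surface group is used in~\cite{C2}, where it is traced back to Bridson and Putman. The proof of non-splitting in~\cite{C1} relies on a classification of the homomorphisms from $P_n$ to surface groups. In~\cite{C2} this classification is extended to normal subgroups with finite abelian quotient, and the case of arbitrary subgroups of finite index is posed as a problem. We do not solve that problem. Instead, we compactify a finite covering of $C_2(\Sigma)$ to a complex surface, show that the new point may be taken to vary holomorphically, and compute one intersection number in two ways.

\section{Cablings: definitions}\label{sec:def}

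\subsection{Cablings via configuration spaces}

The construction of~\cite{BG} can be carried out on several strands at once.

\begin{prop}\label{prop:existence}
Let $H$ be a subgroup of $\sn$. Let $m_1,\dots,m_n\ge0$ be integers with sum $m$, such that $i\mapsto m_i$ is constant on the orbits of $H$. Then $(FSMB)$ has a section over the preimage of $H$ in $FB_n$.
\end{prop}

\begin{proof}
Fix a Riemannian metric. Given $(x_i,v_i)_i\in F_n(\Sigma)$, let $(2m+1)\varepsilon$ be the minimum of the injectivity radius and of the distances between the $x_i$. Add the points $\exp_{x_i}(k\varepsilon v_i)$ for $1\le k\le m_i$, framed by the velocities of these geodesics. All $n+m$ points are distinct. We get a continuous map $F_n(\Sigma)/H\to F_{n+m}(\Sigma)/(\sn\times\sn[m])$ which induces the required section.
\end{proof}

\subsection{Cablings as mapping classes}

\subsubsection{Notations}
Let $\cP=\{p_1,\dots,p_n\}$ and $\cQ=\{q_1,\dots,q_m\}$ be the base points of the old and of the new strands. Since $g\ge2$, a braid on $\Sigma$ is the same thing as a mapping class of $\Sigma$ with marked points which becomes trivial when the points are forgotten. The same holds for framed braids, with a tangent vector at each marked point, and in the pure case a point with a tangent vector may be replaced by a boundary component \cite[Section~2]{BG}. We use these identifications freely, and write $\tau_c$ for the Dehn twist along a curve $c$.

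Let $\beta:FB_n\to B_n$ be the map which forgets the framings. Its kernel $\Z^n$ has a basis $t_1,\dots,t_n$, where $t_i$ is the twist along a small circle around $p_i$; as a braid, $t_i$ rotates the $i$th vector once. The $t_i$ are central in $FP_n$ and are permuted by $FB_n$, so $t=t_1\cdots t_n$ is central in $FB_n$.

\subsubsection{Cable systems}

\begin{deft}
A \emph{cable system} $\cD$ is a family of disjoint closed discs $D_1,\dots,D_n$ in $\Sigma$ whose interiors cover $\cP\cup\cQ$, with $p_i\in D_i$. It is considered up to isotopy relative to $\cP\cup\cQ$. Its \emph{type} is $(m_1,\dots,m_n)$, where $m_i$ is the cardinality of $D_i\cap\cQ$. A section $\sigma$ of $(FSMB)$ over $G$ is a \emph{cabling} if $\sigma(G)$ preserves a cable system, possibly permuting its discs.
\end{deft}

\begin{rem}\label{rem:parallel}
If a pure braid preserves a disc containing two marked points, then the two corresponding strands are freely homotopic loops in $\Sigma$. To see this, follow an arc which joins the two points in the disc along an isotopy from the identity.
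\end{rem}

Let $\cD$ be a cable system. We may regard $FP_n$ as a group of mapping classes of the complement of the discs. Extending by the identity on the discs gives a section
$$c_\cD:FP_n\to FP_{n+m}$$
of the kind constructed in~\cite{BG}. Let $K_i$ be the framed braid group on $m_i$ strands of the annulus obtained by removing from $D_i$ a small disc around $p_i$. It is trivial if $m_i=0$.

\begin{prop}\label{prop:stab}
The stabiliser of $\cD$ in $\alpha^{-1}(FP_n)$ is the direct product $c_\cD(FP_n)\times K_1\times\dots\times K_n$.
\end{prop}

\begin{proof}
Let $M_i$ be the mapping class group of $D_i$ with its framed marked points, where $p_i$ is fixed and the other points may be permuted. Forgetting the points of $\cQ$ gives a map $M_i\to\Z$ with kernel $K_i$ \cite[Proposition~2]{BG}. It sends the central element $\tau_{\partial D_i}$ to a generator, so $M_i=\langle\tau_{\partial D_i}\rangle\times K_i$.

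An element of the stabiliser has a representative which fixes each $\partial D_i$ pointwise. It is therefore the product of a class supported outside the discs and of elements of the $M_i$. After moving the boundary twists to the outer factor, the inner factors lie in the $K_i$, and the outer factor lies in $c_\cD(FP_n)$. These subgroups commute because their supports are disjoint. The map $K_1\times\dots\times K_n\to FB_{n,m}$ is injective by the theorem on inclusions of subsurfaces \cite[Theorem~4.1]{PR}. Its image lies in $\Ker\alpha$, which meets $c_\cD(FP_n)$ trivially.
\end{proof}

\section{Adding one strand to a framed braid}\label{sec:one}

We denote by $\omega\in H^2(\Sigma;\Q)$ the class dual to a point, and we put $\chi=2-2g$. On $\Sigma^n$, let $\omega_i$ be the pull-back of $\omega$ by the $i$th projection, and let $\Delta_{ik}$ be the class dual to the submanifold $\{x_i=x_k\}$.

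Let $e_i\in H^2(P_n;\Q)$ be the class of the central extension of $P_n$ by $\langle t_i\rangle$ in which only the $i$th strand is framed. Up to sign, it is the Euler class of the tangent plane at the $i$th point, which is the restriction of $\chi\omega_i$ to the aspherical space $C_n(\Sigma)$.

\begin{lem}\label{lem:euler}
The classes $e_1,\dots,e_n$ are linearly independent in $H^2(H;\Q)$ for every subgroup $H$ of finite index in $P_n$.
\end{lem}

\begin{proof}
By transfer we may assume that $H=P_n$. By duality, $H^2(\Sigma^n,C_n(\Sigma);\Q)$ is the top homology of the union of the diagonals. So the kernel of $H^2(\Sigma^n;\Q)\to H^2(C_n(\Sigma);\Q)$ is spanned by the $\Delta_{ik}$, $i<k$. In the K\"unneth decomposition, $\Delta_{ik}$ has a non-zero component in the summand $H^1\otimes H^1$ indexed by $(i,k)$. The other diagonal classes and the $\omega_l$ have no component there. Thus the $\Delta_{ik}$ and the $\omega_l$ together are linearly independent.
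\end{proof}

\begin{lem}\label{lem:pA}
Let $H$ be a subgroup of finite index in $P_n$. A non-trivial conjugacy class of $\pi_1(\Sigma\setminus\cP)$ with finite $H$-orbit is a power of a loop around a point of $\cP$.
\end{lem}

\begin{proof}
By Kra's theorem \cite[Theorem~14.6]{FM}, pushing $p_n$ along a loop which fills $\Sigma\setminus\{p_1,\dots,p_{n-1}\}$ gives a pseudo-Anosov element of $P_n$. Some power of it lies in $H$ and fixes the given class. A pseudo-Anosov map fixes no conjugacy class other than the trivial and the peripheral ones.
\end{proof}

\begin{prop}\label{prop:one}
Let $n\ge2$, let $G$ be a subgroup of finite index in $FP_n$, and put $L=G\cap\Z^n$. Let $\rho:G\to P_{n+1}$ be a homomorphism which lifts $\beta$, and denote by $q$ the base point of the last strand. Suppose that $\rho(L)\neq1$. Then there are an index $i$ and a disc, whose only marked points are $p_i$ and $q$, such that $\rho(G)$ preserves the boundary $c$ of this disc and
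$$\rho(t_1^{a_1}\cdots t_n^{a_n})=\tau_c^{a_i}\qquad\text{whenever }t_1^{a_1}\cdots t_n^{a_n}\in L.$$
\end{prop}

\begin{proof}
Let $w\ne1$ be an element of $\rho(L)$. It belongs to the kernel $\pi_1(\Sigma\setminus\cP,q)$ of $P_{n+1}\to P_n$, and it commutes with $\rho(G)$. Its conjugacy class in this kernel is therefore fixed by $\beta(G)$. By Lemma~\ref{lem:pA}, $w$ is a power of a loop around some $p_i$. As a mapping class, $w$ is then a non-zero power of $\tau_c$, with $c$ as in the statement. Hence $\rho(G)$ preserves $c$.

The pure mapping class group of a disc with two marked points is generated by the boundary twist. So each element of the stabiliser of $c$ in $P_{n+1}$ comes from a mapping class of the outside of $c$, which is unique by \cite[Theorem~4.1]{PR}. This identifies the stabiliser with the central extension of $P_n$ of class $e_i$, and $\tau_c$ with $t_i$.

Thus $\rho$ is a morphism of central extensions over $\beta(G)$. On $L$ it has the form
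$$t_1^{a_1}\cdots t_n^{a_n}\longmapsto\tau_c^{\lambda_1a_1+\dots+\lambda_na_n},\qquad\lambda_k\in\Q.$$
The class of the extension $G$ in $H^2(\beta(G);L\otimes\Q)$ is $(e_1,\dots,e_n)$. By naturality, $e_i=\sum_k\lambda_ke_k$ in $H^2(\beta(G);\Q)$. Lemma~\ref{lem:euler} gives $\lambda_i=1$ and $\lambda_k=0$ for $k\ne i$.
\end{proof}

If $\rho(L)=1$, then $\rho$ descends to a section of $P_{n+1}\to P_n$ over $\beta(G)$. The next Section shows that this never happens.

\section{The $(SPB)$ sequence}\label{sec:SPB}

\begin{thm}\label{th:SPB}
Let $g\ge2$ and $n\ge2$. The map $P_{n+1}\to P_n$ has no section over any subgroup of finite index.
\end{thm}

Suppose that there is such a section. After shrinking the subgroup we may assume that it is normal, of index $N$. Let $(x_1,\dots,x_n):X\to C_n(\Sigma)$ be the corresponding regular covering. The spaces involved are aspherical and $C_{n+1}(\Sigma)\to C_n(\Sigma)$ is a fibration. So the section is induced by a lift of the covering map, that is, by a continuous map
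\begin{equation}\label{eq:y}
y:X\to\Sigma\qquad\text{such that }y(u)\ne x_k(u)\text{ for all }u\in X\text{ and all }k.
\end{equation}
We will show that no such map exists, first for $n=2$ and then in general.

\subsection{Two strands}

We need two known results. The first is a form of the Siu--Beauville theorem (see also \cite[Chapters~2 and~6]{ABCKT}).

\begin{thm}[{\cite[Theorem~7.1]{CT}}]\label{th:CT}
Let $Y$ be a compact connected K\"ahler manifold, and let $\varphi:Y\to\Sigma$ be a continuous map with $\varphi^*\omega\neq0$. Then $\varphi$ is homotopic to $\psi\circ h$, where $h:Y\to S$ is a non-constant holomorphic map to a compact Riemann surface and $\psi:S\to\Sigma$ is continuous.
\end{thm}

In~\cite{CT} the factorisation is proved for harmonic maps to compact hyperbolic manifolds which have rank at least two at some point. Our map $\varphi$ is homotopic to a harmonic map~\cite{ES}, and the rank condition holds because $\varphi^*\omega\ne0$.

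The second result says that the modified diagonal cycle of Gross and Schoen~\cite{GS} is homologically trivial. We recall the proof.

\begin{lem}\label{lem:GS}
On $\Sigma^3$, with coordinates numbered $0,1,2$, one has
$$\Delta_{01}\Delta_{02}=\Delta_{01}\omega_2+\Delta_{02}\omega_1+\Delta_{12}\omega_0-\omega_0\omega_1-\omega_0\omega_2-\omega_1\omega_2 .$$
\end{lem}

\begin{proof}
Fix $p\in\Sigma$. The seven terms are dual to the surfaces parametrised by $x\mapsto(x,x,x)$, $(x,x,p)$, $(x,p,x)$, $(p,x,x)$, $(p,p,x)$, $(p,x,p)$ and $(x,p,p)$. By the K\"unneth formula, it suffices to check the resulting identity in $H_2$ after each of the three projections to $\Sigma^2$. By symmetry, consider the projection to the first two factors. The left-hand side gives the diagonal $\Delta$, and the right-hand side gives
$$[\Delta]+[\Sigma\times p]+[p\times\Sigma]-0-[p\times\Sigma]-[\Sigma\times p].\qedhere$$
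\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SPB} for $n=2$]
Choose a complex structure on $\Sigma$, and write $\Sigma=\D/\Pi$, where $\Pi$ is a Fuchsian group acting on the unit disc.

\medskip\noindent
\emph{Step 1: compactification.}
The covering $X$ extends to a finite holomorphic map $(x_1,x_2):\Xb\to\Sigma\times\Sigma$ of degree $N$, branched at most along the diagonal $\Delta$ \cite{GR}. Since $\Delta$ is smooth, this map has the local form $(z,w)\mapsto(z,w^r)$ above $\Delta$. The integer $r\ge1$ is the same everywhere because the covering is regular. Thus $\Xb$ is a smooth compact complex surface. It is projective, since a finite map pulls ample classes back to ample classes.

The complement of $X$ in $\Xb$ is a disjoint union of smooth connected curves $E_j$. On $E_j$ the maps $x_1$ and $x_2$ coincide, and they define an unramified covering $\xi_j:E_j\to\Sigma$, of degree $d_j$ say. We identify curves with their dual classes, and classes of degree four with numbers. The pull-back of $\Delta$ is $r\sum_jE_j$, and $\Delta\cdot\Delta=\chi$. Therefore
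\begin{equation}\label{eq:E}
r\sum_jd_j=N,\qquad E_j\cdot E_j=\frac{\chi d_j}{r}\ne0 .
\end{equation}

Choose disjoint closed tubular neighbourhoods $U_j$ of the $E_j$. The boundary $\partial U_j$ is a circle bundle with non-zero Euler number. Its fibre $\mu_j$ is thus central in $\pi_1(\partial U_j)$ and has finite order in $H_1(\partial U_j;\Z)$. If $y_*(\mu_j)$ were non-trivial, the image of $\pi_1(\partial U_j)$ under $y_*$ would lie in the centraliser of $y_*(\mu_j)$, which is infinite cyclic. But every homomorphism from $\pi_1(\partial U_j)$ to $\Z$ kills $\mu_j$. Hence $y_*(\mu_j)=1$.

Since $\pi_1(U_j)=\pi_1(\partial U_j)/\langle\mu_j\rangle$ and $\Sigma$ is aspherical, the restriction of $y$ to $\partial U_j$ extends over $U_j$. We obtain a continuous map
$$x_0:\Xb\to\Sigma$$
which agrees with $y$ outside the interiors of the $U_j$. From now on, $\omega_k$ and $\Delta_{kl}$ denote the pull-backs to $\Xb$, by $(x_0,x_1,x_2)$, of the classes of Lemma~\ref{lem:GS}. In particular $\Delta_{12}=r\sum_jE_j$ and $\omega_1\omega_2=N$.

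\medskip\noindent
\emph{Step 2: the classes $\Delta_{01}$ and $\Delta_{02}$.}
Let $k\in\{1,2\}$. By \eqref{eq:y}, the map $(x_0,x_k)$ misses $\Delta$ outside the interiors of the $U_j$. So $\Delta_{0k}$ comes from $\bigoplus_jH^2(U_j,\partial U_j)$, and the Thom isomorphism gives
$$\Delta_{0k}=\sum_ja_{jk}E_j .$$
Here $a_{jk}$ is the intersection number with $\Delta$ of the image under $(x_0,x_k)$ of a fibre of the disc bundle $U_j$. As $x_1=x_2$ on $E_j$, we have $\Delta_{01}\cdot E_j=\Delta_{02}\cdot E_j$. By \eqref{eq:E} this implies $a_{j1}=a_{j2}$. We write $a_j$ for this number, and we put $J=\{j\mid a_j\ne0\}$.

We claim that
\begin{equation}\label{eq:claim}
\text{if }j\in J,\text{ then }x_0|_{E_j}\text{ is homotopic to }\xi_j\text{ and }a_j=r .
\end{equation}
The argument is the usual one from Nielsen coincidence theory. Let $\widetilde U_j$ be the universal covering of $U_j$, which is a disc bundle over the universal covering of $E_j$. Lift $x_0$ and $x_1$ to maps $\tilde x_0,\tilde x_1:\widetilde U_j\to\D$. They are equivariant with respect to homomorphisms $\phi_0,\phi_1:\pi_1(E_j)\to\Pi$.

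For $\gamma\in\Pi$, the map $(\tilde x_0,\gamma\tilde x_1)$ sends $\partial\widetilde U_j$ into the complement of the diagonal of $\D\times\D$. Let $\nu(\gamma)$ be the intersection number of this diagonal with the image of a fibre of $\widetilde U_j$. It does not depend on the fibre, because the base is connected. A fibre is compact and $\Pi$ acts properly, so $\nu$ has finite support; moreover $\sum_\gamma\nu(\gamma)=a_j$. Comparing a fibre with its translate by $b\in\pi_1(E_j)$, we find
$$\nu\bigl(\phi_0(b)\,\gamma\,\phi_1(b)^{-1}\bigr)=\nu(\gamma).$$
If $a_j\ne0$, the support of $\nu$ is therefore a non-empty finite set, invariant under this action of $\pi_1(E_j)$ on $\Pi$. Choose $\gamma$ in the support. Then $\phi_0(b)=\gamma\phi_1(b)\gamma^{-1}$ for all $b$ in a subgroup of finite index. Since roots are unique in $\Pi$, this equality holds for all $b$. Hence $x_0|_{E_j}$ is homotopic to $\xi_j$. It follows that $a_j\,E_j\cdot E_j=\Delta_{01}\cdot E_j=\chi d_j$, and \eqref{eq:E} gives $a_j=r$. This proves \eqref{eq:claim}.

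\medskip\noindent
\emph{Step 3: a first computation of $\Delta_{12}\omega_0$.}
We now know that $\Delta_{01}=\Delta_{02}=r\sum_{j\in J}E_j$. Put $s=r\sum_{j\in J}d_j$. For $k,l\in\{1,2\}$ we have $E_j\cdot\omega_l=d_j$, and so
$$\Delta_{0k}\,\omega_l=s,\qquad\Delta_{01}\Delta_{02}=\chi s,\qquad\omega_0\omega_k=\Delta_{0k}\,\omega_k=s .$$
The last formula uses the fact that $\Delta$ meets $\Sigma\times p$ positively in one point. Substituting in Lemma~\ref{lem:GS}, we obtain $\chi s=2s+\Delta_{12}\omega_0-2s-N$, that is,
\begin{equation}\label{eq:first}
\Delta_{12}\,\omega_0=N+\chi s .
\end{equation}

If $\omega_0$ were zero, we would get $s=\omega_0\omega_1=0$, and then $N=0$ from \eqref{eq:first}. So $\omega_0\neq0$, and Theorem~\ref{th:CT} shows that $x_0$ is homotopic to $\psi\circ h$ with $h:\Xb\to S$ holomorphic and non-constant. Then $\omega_0=(\deg\psi)\,\Phi$, where $\Phi$ is the class of a general fibre of $h$ and $\deg\psi\ne0$. The class $\omega_1+\omega_2$ is ample, so
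\begin{equation}\label{eq:s}
2s=\omega_0(\omega_1+\omega_2)=(\deg\psi)\,\Phi\cdot(\omega_1+\omega_2)\ne0 .
\end{equation}
In particular $J$ is not empty.

\medskip\noindent
\emph{Step 4: the map $x_0$ is homotopic to a holomorphic map.}
Choose $j\in J$ and write $E=E_j$. By \eqref{eq:claim}, $\psi\circ h|_E$ is homotopic to the covering $\xi_j$. Hence $h|_E$ is injective on fundamental groups. So $S$ has genus at least two, and the image of $\pi_1(E)$ has finite index in $\pi_1(S)$, because subgroups of infinite index are free. The lift of $h|_E$ to the corresponding finite covering of $S$ is a holomorphic homotopy equivalence. It has degree one, so it is an isomorphism. Thus $h|_E$ is an unramified covering.

We may therefore write $E=\D/\Pi_E$ and $S=\D/\Pi_S$ in such a way that $\xi_j$ and $h|_E$ are induced by inclusions $\Pi_E\subset\Pi$ and $\Pi_E\subset\Pi_S$ of finite index. The map $\psi$ induces a homomorphism $\theta:\Pi_S\to\Pi$, defined up to conjugation in $\Pi$. Since $\psi\circ h|_E$ is homotopic to $\xi_j$, we can choose $\theta$ to be the identity on $\Pi_E$.

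Let $\Lambda\subset\Pi_E$ be a normal subgroup of finite index of $\Pi_S$. For $b\in\Pi_S$ and $\lambda\in\Lambda$, we have
$$\theta(b)\lambda\theta(b)^{-1}=\theta(b\lambda b^{-1})=b\lambda b^{-1}.$$
The centraliser of $\Lambda$ in $\operatorname{Aut}(\D)$ is trivial, so $\theta(b)=b$. Consequently $\Pi_S\subset\Pi$, and $\psi$ is homotopic to the holomorphic covering $\D/\Pi_S\to\D/\Pi$. Composing this covering with $h$, we get a holomorphic map $f:\Xb\to\Sigma$ homotopic to $x_0$.

\medskip\noindent
\emph{Step 5: a second computation of $\Delta_{12}\omega_0$.}
We show that $f|_{E_j}$ has degree $d_j$ for every $j$. For $j\in J$ this follows from \eqref{eq:claim}.

Let $j\notin J$. Then $\Delta_{01}\cdot E_j=0$, so the holomorphic map $(f,\xi_j):E_j\to\Sigma\times\Sigma$ has intersection number zero with $\Delta$. Its image is not contained in $\Delta$, for the intersection number would then be $\chi d_j\neq 0$. By positivity of intersections, its image is disjoint from $\Delta$. Uniformise $E_j$ so that $\xi_j$ lifts to the identity of $\D$. Then $f|_{E_j}$ lifts to a holomorphic map $\tilde f:\D\to\D$ without fixed points.

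Suppose that $\tilde f$ is not an automorphism. By the Schwarz--Pick lemma, the hyperbolic norm of its derivative is everywhere less than $1$. This norm descends to the compact curve $E_j$, so it is bounded by a constant less than $1$. Then $\tilde f$ is a contraction of the hyperbolic plane and has a fixed point, which is impossible. Hence $f|_{E_j}$ is a local isometry, and comparing areas shows that its degree is $d_j$.

Summing over $j$, we get
$$\Delta_{12}\,\omega_0=r\sum_j\deg(f|_{E_j})=r\sum_jd_j=N .$$
By \eqref{eq:first}, $\chi s=0$. Since $\chi\ne0$, this contradicts \eqref{eq:s}.
\end{proof}

\subsection{More than two strands}

As $P_n\to P_2$ has no section, one cannot simply restrict a section to two strands. We use framed braids on two strands instead.

\begin{proof}[Proof of Theorem~\ref{th:SPB} for $n\ge3$]
Let $y$ be as in \eqref{eq:y}. Embed in $\Sigma$ an annulus $\R/\Z\times[0,n+1]$ with non-separating core, and put $\delta_k=\R/\Z\times\{k\}$ for $1\le k\le n$. Choose a Riemannian metric on $\Sigma$ which is the product metric on this annulus. Let $\varepsilon_0>0$ be smaller than the injectivity radius and than the distances between the circles $\delta_k$.

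For each $i$, define a map $\kappa_i:F_2(\Sigma)\to C_n(\Sigma)$ as follows. Given $((u_1,v_1),(u_2,v_2))$, put $\varepsilon=\min(\varepsilon_0,\operatorname{dist}(u_1,u_2))/n$. The $i$th point of the image is $u_1$. The other points, in the order of their indices, are $\exp_{u_2}(k\varepsilon v_2)$ for $k=0,\dots,n-2$.

Let $X'$ be a component of the pull-back of $X$ by $\kappa_i$. It corresponds to a subgroup $G'$ of finite index in $FP_2$. Both $u_1$ and $u_2$ are points of the configuration given by $\kappa_i$. So $(u_1,u_2,y)$ maps $X'$ to $C_3(\Sigma)$, and it induces a homomorphism $\rho:G'\to P_3$ which lifts $\beta$. By the case $n=2$, $\rho$ is non-trivial on $G'\cap\Z^2$, and so Proposition~\ref{prop:one} applies. Since $\kappa_i$ does not depend on $v_1$, we have $\rho(t_1^N)=1$. The index given by the Proposition is therefore $2$. By Remark~\ref{rem:parallel}, we have proved:
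\begin{itemize}
\item[$(*)$] if $\ell$ is a loop in $F_2(\Sigma)$, then $y$ maps every closed lift of $\kappa_i\circ\ell$ to a loop freely homotopic to $u_2\circ\ell$.
\end{itemize}

Now consider the map
$$(\R/\Z)^n\to C_n(\Sigma),\qquad(\theta_1,\dots,\theta_n)\longmapsto\bigl((N\theta_1,1),\dots,(N\theta_n,n)\bigr).$$
It lifts to $X$, because the covering is regular of degree $N$. Composing a lift with $y$ gives a homomorphism $\eta:\Z^n\to\pi_1(\Sigma)$.

Along the $i$th basis vector of $\Z^n$, the $i$th point runs $N$ times around $\delta_i$ and the other points are fixed. Since $\Sigma\setminus\delta_i$ is connected, we can move these other points to any configuration in $\Sigma\setminus\delta_i$. So this loop is freely homotopic to $\kappa_i\circ\ell$, where $u_1$ runs along $\delta_i$ and $(u_2,v_2)$ is constant, with $u_2$ on another circle $\delta_k$. The homotopy lifts to $X$, and $(*)$ shows that $\eta$ kills the $i$th basis vector. Hence $\eta$ is trivial.

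Along the vector $(1,\dots,1)$, all the points run together $N$ times around the annulus. Changing their heights, we deform this loop into $\kappa_1\circ\ell$, where $u_1=(N\theta,1)$, $u_2=(N\theta,2)$ and $v_2$ is the upward unit vector. By $(*)$, $\eta(1,\dots,1)$ is freely homotopic to the $N$th power of $\delta_2$, which is non-trivial. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:SMB}
Let $g\ge2$ and $n,m\ge1$. For each of the sequences $(SPB)$ and $(SMB)$, the following are equivalent:
\begin{enumerate}
\item the sequence splits;
\item the sequence splits virtually;
\item $n=1$.
\end{enumerate}
In particular, for $n\ge2$ there is no continuous way of adding $m$ distinct unordered points to a configuration of $n$ points of $\Sigma$, whether this configuration is ordered or not.
\end{cor}

\begin{proof}
For $n=1$ both sequences split \cite{GG,Ma}. Conversely, take a section over a subgroup of finite index. Restrict it to the finite index subgroup on which its values are pure braids, and forget all the new strands but one. This gives a section of $P_{n+1}\to P_n$ over a subgroup of finite index, so $n=1$ by Theorem~\ref{th:SPB}.
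\end{proof}

Let $\mathrm P\Gamma_g^n$ be the pure mapping class group of $\Sigma$ with $n$ marked points. Chen and Salter proved that $\mathrm P\Gamma_g^{n+1}\to\mathrm P\Gamma_g^n$ does not split virtually when $n=0$ and $g\ge4$ \cite{CS2}. We obtain a counterpart for punctured surfaces.

\begin{cor}
Let $g\ge2$ and $n\ge2$. The Birman map $\mathrm P\Gamma_g^{n+1}\to\mathrm P\Gamma_g^n$ has no section over any subgroup which contains a finite index subgroup of $P_n$. In particular it does not split virtually.
\end{cor}

\begin{proof}
The preimage of $P_n$ is $P_{n+1}$, so Theorem~\ref{th:SPB} applies.
\end{proof}

\section{The $(FSPB)$ and $(FSMB)$ sequences}\label{sec:framed}

We can now prove that cabling is the only way to split the framed sequences.

\begin{thm}\label{th:main}
Let $g\ge2$, $n\ge2$ and $m\ge1$, and let $G$ be a subgroup of finite index in $FB_n$.

\noindent 1) Every section $\sigma$ of $(FSMB)$ over $G$ is a cabling, and the cable system preserved by $\sigma(G)$ is unique.

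\noindent 2) Suppose that $G\subset FP_n$. Then the formula
$$\sigma(\gamma)=c_\cD(\gamma)\,\rho_1(\gamma)\cdots\rho_n(\gamma)$$
gives a bijection between the sections $\sigma$ over $G$ and the data consisting of a cable system $\cD$ and of homomorphisms $\rho_i:G\to K_i$, $1\le i\le n$. The sections of $(FSPB)$ are those for which all the $\rho_i$ take values in pure braids.
\end{thm}

Before the proof, we recall some facts from Nielsen--Thurston theory (see \cite{BLM} and \cite[Chapter~13]{FM}). A mapping class $z$ of a surface with marked points has a \emph{canonical reduction system}. This is a possibly empty family of disjoint essential curves, which is the same for all non-zero powers of $z$ and is preserved by the centraliser of $z$. Its curves can be made disjoint from any multicurve preserved by $z$. A suitable power of $z$ preserves each of these curves and each complementary component, and induces on each component either the identity or a pseudo-Anosov class. Finally, the centraliser of a pseudo-Anosov class is virtually cyclic~\cite{Mc}.

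\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\bar\sigma:G\to B_{n,m}$ be obtained from $\sigma$ by forgetting all the framings. The group $G_0=\bar\sigma^{-1}(P_{n+m})$ has finite index in $FP_n$. Choose $N\ge1$ such that $t^N\in G_0$ and such that $z=\bar\sigma(t^N)$ is a suitable power in the above sense. As $t$ is central in $FB_n$, the element $z$ commutes with $\bar\sigma(G)$.

For $q\in\cQ$, forgetting the points of $\cQ\setminus\{q\}$ turns $\bar\sigma$ into a homomorphism $\bar\sigma_q:G_0\to P_{n+1}$ which lifts $\beta$. By Theorem~\ref{th:SPB}, it is non-trivial on $G_0\cap\Z^n$. By Proposition~\ref{prop:one}, $\bar\sigma_q(t^N)$ is the $N$th power of a twist along an essential curve. Thus
\begin{equation}\label{eq:nontrivial}
\bar\sigma_q(t^N)\ne1\qquad\text{for every }q\in\cQ.
\end{equation}

The group $\bar\sigma(G)$ permutes the curves of the canonical reduction system of $z$. The homotopy class in $\Sigma\setminus\cP$ of such a curve therefore has a finite orbit under $\beta(G_0)$. By Lemma~\ref{lem:pA}, the curve bounds a disc in $\Sigma$ containing at most one point of $\cP$. Since $\Sigma$ is not a sphere, this disc is unique, and any two of these discs are disjoint or nested. We call the outermost ones the \emph{maximal discs}. They are permuted by $\bar\sigma(G)$, and their complement $W$ is a complementary component of the reduction system.

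Collapse each maximal disc to a marked point, which we identify with $p_i$ if the disc contains $p_i$. Restriction to $W$ gives a homomorphism from $G_0$ to the mapping class group of $\Sigma$ with a finite set of marked points containing $\cP$. If we forget the marked points outside $\cP$, we recover $\beta$. Now $\beta(G_0)$ is not virtually cyclic, since it maps onto a finite index subgroup of $\pi_1(\Sigma)$. So the image of the central element $t^N$ is not pseudo-Anosov, and hence it is trivial. In other words, $z$ has a representative supported in the union of the maximal discs.

Let $q\in\cQ$, and suppose that no maximal disc contains both $q$ and a point of $\cP$. Then each maximal disc contains at most one point of $\cP\cup\{q\}$. The mapping class group of a disc with at most one marked point is trivial, so $\bar\sigma_q(t^N)=1$. This contradicts \eqref{eq:nontrivial}. Hence every point of $\cQ$ lies in a maximal disc which meets $\cP$.

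Conversely, a maximal disc contains at least two marked points, because its boundary is essential. So it contains a point of $\cQ$, and therefore exactly one point of $\cP$. Adding small discs around the points of $\cP\cap W$, we obtain a cable system $\cD=(D_1,\dots,D_n)$ preserved by $\sigma(G)$.

Let $\cD'=(D_1',\dots,D_n')$ be another cable system preserved by $\sigma(G)$. It is preserved by $z$, so we may assume that the boundary curves of $\cD$ are disjoint from those of $\cD'$. Then $D_i$ and $D'_k$ are disjoint or nested. As each disc contains exactly one point of $\cP$, they are nested for $i=k$ and disjoint for $i\ne k$. Both systems cover $\cQ$, so $D_i$ and $D_i'$ contain the same marked points. Hence they are isotopic. This proves the first statement, and the second follows from it by Proposition~\ref{prop:stab}.
\end{proof}

\begin{cor}\label{cor:FSMB}
Let $g\ge2$, $n\geq 2$ and $m\ge1$. Let $G$ be a subgroup of finite index in $FB_n$, and let $n_1,\dots,n_k$ be the cardinalities of its orbits on $\{1,\dots,n\}$. Then $(FSMB)$ has a section over $G$ if and only if
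$$m=l_1n_1+\dots+l_kn_k\qquad\text{for some integers }l_1,\dots,l_k\ge0.$$
In particular, for all $n,m\ge1$, the sequence $(FSMB)$ splits if and only if $n$ divides $m$.
\end{cor}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:existence}, which also covers the case $n=1$. Conversely, a section $\sigma$ preserves a cable system by Theorem~\ref{th:main}. If $\gamma\in G$ sends $p_i$ to $p_j$, then $\sigma(\gamma)$ sends $D_i$ to $D_j$, so $m_i=m_j$. The type of the system is thus constant on the orbits.
\end{proof}

For one new strand, the classification takes a particularly simple form.

\begin{cor}
Let $g\ge2$ and $n\ge2$. Up to conjugation by the kernel, the sections of $FP_{n+1}\to FP_n$ are in bijection with
$$\{1,\dots,n\}\times\Hom(FP_n,\Z^2)\;\cong\;\{1,\dots,n\}\times\Z^{4gn}.$$
\end{cor}

\begin{proof}
Here the type of a cable system is the index $i$ of the disc containing the new point, and it is invariant under $\Ker\alpha$. Two systems of the same type are related by an element of $\Ker\alpha$. Indeed, one can move the first family of discs onto the second by an isotopy fixing the framed set $\cP$, and then move the new framed point back to its position inside the $i$th disc. The stabiliser of $\cD$ in $\Ker\alpha$ is $K_i\cong\Z^2$, which is central in the group of Proposition~\ref{prop:stab}. Theorem~\ref{th:main} now gives the bijection.

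By Lemma~\ref{lem:euler} and the five-term exact sequence, $H^1(FP_n;\Q)=H^1(P_n;\Q)$. The classes $\Delta_{ik}$ are independent, so the exact sequence of the pair $(\Sigma^n,C_n(\Sigma))$ identifies this space with $H^1(\Sigma^n;\Q)$. Thus $\Hom(FP_n,\Z)$ is free of rank $2gn$.
\end{proof}

\section{One strand, boundary and the torus}

We end with the cases excluded from Theorem~\ref{th:main}.

\begin{rem}
The Theorem fails for $n=1$. Let $R$ be a retraction of $\Sigma$ onto a non-separating circle, and let $y(x)$ be the image of $R(x)$ under the half-turn of this circle. Then $y(x)\ne x$ for all $x$. Framing $y(x)$ by the tangent to the circle, we get a section of $FP_2\to FP_1$. Its new strand only takes values in a cyclic subgroup of $\pi_1(\Sigma)$, so it is not a cabling, by Remark~\ref{rem:parallel}.
\end{rem}

\begin{rem}
If the surface has boundary, the four sequences of the Introduction always split, by adding the new strands in a collar. Together with Corollaries~\ref{cor:SMB} and~\ref{cor:FSMB}, this decides when they split on every compact connected oriented surface of genus at least two. We have not classified the sections for surfaces with boundary.
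\end{rem}

\begin{rem}
On the torus $\T=\R^2/\Z^2$, the sequence $(SPB)$ splits, and there are also virtual sections of a different kind. The triples $(x_1,x_2,y)$ with $x_1\ne x_2$ and $2y=x_1+x_2$ form a four-sheeted covering of $C_2(\T)$, on which $y$ is distinct from $x_1$ and $x_2$. With a constant framing at $y$, this gives a section of $(FSPB)$ over a subgroup of index four in $FP_2(\T)$. When $x_2$ is fixed and $x_1$ runs twice along an essential circle, $y$ runs once along a parallel circle. The new strand is then homotopic to neither of the old ones, so Theorem~\ref{th:main} has no analogue for $g=1$.

The criterion that $n$ divide $m$ does remain valid for $(FSMB)$ on the torus. It is sufficient by the construction of Proposition~\ref{prop:existence}. For the converse, a constant framing turns a section of $(FSMB)$ into a section of $(SMB)$, and on the torus the latter exists only if $n$ divides $m$ \cite[Theorem~1.1]{GGP}.
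\end{rem}

\end{document}
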